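\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\ov}{\overline}
\newcommand{\one}{\underline{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\Red}{\operatorname{Red}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{The real Poincar\'e series of a collection\\ of plane valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Campillo, Delgado and Gusein-Zade defined the real Poincar\'e series of a collection of valuations and computed it for one curve valuation and for one divisorial valuation on the plane. In both cases it is cyclotomic. We compute it for an arbitrary finite collection of plane curve and divisorial valuations, find all the collections for which it is cyclotomic, and prove that it determines the real topology of a curve with any number of branches.
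\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\EE=\EE_{\R^2,0}$ be the ring of germs of real analytic functions on the plane and let $\OO=\OO_{\C^2,0}$ be its complexification. An irreducible curve germ $(C,0)\subset(\C^2,0)$ defines a \emph{curve valuation} on $\OO$: the order of a function on a uniformization of $C$. A component of the exceptional divisor of a modification of $(\C^2,0)$ defines a \emph{divisorial valuation}: the multiplicity of the lifted function along this component. Let $\nu_1,\ldots,\nu_r$ be valuations of these two kinds, no two of them equal or complex conjugate. (Conjugate valuations agree on $\EE$.)

For $v\in\Z^r_{\ge0}$, put $J(v)=\{f\in\EE:\nu_i(f)\ge v_i\text{ for all }i\}$. Let $\one=(1,\ldots,1)$. The \emph{fibre of the extended semigroup} $F_v\subset J(v)/J(v+\one)$ consists of the classes of the germs $f$ with $\nu_i(f)=v_i$ for all $i$. The \emph{real Poincar\'e series} of the collection was defined in~\cite{BLMS} by
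$$
P^{\R}(t)=\sum_{v\in\Z^r_{\ge0}}\chi(\PP F_v)\,t^v ,
$$
where $\PP F_v=F_v/\R^*$, $t^v=t_1^{v_1}\cdots t_r^{v_r}$, and $\chi$ is the additive Euler characteristic of semialgebraic sets.

The same definition with $\OO$ and $\C^*$ in place of $\EE$ and $\R^*$ gives the complex Poincar\'e series. By~\cite{Duke} (for curve valuations) and~\cite{DG} (for divisorial ones), it is equal to
\begin{equation}\label{eq:complex}
\prod_{\sigma}(1-t^{m_\sigma})^{d_\sigma-2}.
\end{equation}
Here $\sigma$ runs over the vertices of any resolution graph of the collection, $d_\sigma$ is the valency of $\sigma$ (arrows included), and $m_\sigma$ is the value of a curvette at $\sigma$. A finite product of integer powers of binomials $1-t^m$ is called \emph{cyclotomic}. For a reducible curve, (\ref{eq:complex}) is the Alexander polynomial of the link, and it determines the topology of the curve~\cite{Yam}.

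In~\cite{BLMS}, it was proved that for one non-real curve valuation
\begin{equation}\label{eq:one}
P^{\R}(t)=P^S(t)\,(1-t^{m_\rho}),
\end{equation}
where $P^S$ is the (cyclotomic) generating series of the semigroup of values on $\EE$ and $\rho$ is the vertex at which the resolutions of $C$ and $\ov C$ split. It was deduced that $P^\R$ determines the topology of $C\cup\ov C$. In~\cite{Div}, a cyclotomic formula was found for one divisorial valuation. That paper also points out the obstacle to using integration over the space of functions, which is the usual tool for collections: the Euler characteristic of $\R^k$ is $(-1)^k$, so affine fibres cannot be ignored.

Here we compute $P^\R$ for every collection (Theorem~\ref{theo:formula}). The non-real part of the resolution graph contributes a product like~(\ref{eq:complex}), and the real part contributes explicit finite sums. For $r\ge2$ the series is cyclotomic if and only if there are no real curves in the collection and all the valuations have the same splitting point (Theorem~\ref{theo:cyclotomic}). For curve valuations it is a complete invariant of the real topology (Theorem~\ref{theo:topology}). The last statement fails for divisorial valuations, and it also fails for the classical Poincar\'e series of~\cite{BLMS} (Remarks~\ref{rem:classical} and~\ref{rem:divisorial}).

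We describe the fibres $F_v$ directly, as sets of sections of line bundles on the exceptional divisor. This rests on the correspondence between complete ideals and antinef cycles~\cite{Lipman}. The use of symmetric powers and of torus actions comes from~\cite{Duke,Monats}. Approximation of curves by divisorial valuations and a related decomposition of the complex semigroup can be found in~\cite{DGN}. The reduced vectors below are the $z$-superstable configurations of~\cite{GK}, and Lemma~\ref{lem:core} uses a version of the burning algorithm of~\cite{Dhar}.

\section{The real resolution of a collection}\label{sec:resolution}
Let $\pi:(X,D)\to(\C^2,0)$ be a non-empty composition of blow-ups at real points and at pairs of conjugate points. We require that $D$ contains the divisors of the divisorial valuations $\nu_i$, and that $\pi$ is an embedded resolution of the union of the curves $C_i$, $\ov C_i$, where $C_i$ defines the curve valuation $\nu_i$. Let $\Gamma$ be the dual tree of $D=\bigcup E_\sigma$, with one arrow for each of these curves. Its root $\sigma_0$ corresponds to the first blow-up. Let $E_{\delta_i}$ be the component which defines $\nu_i$ or meets the strict transform of $C_i$. For $B\subset\Gamma$ put $D_B=\bigcup_{\sigma\in B}E_\sigma$.

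The conjugation acts on $\Gamma$. The vertices, edges and arrows fixed by it are called \emph{real}. The real vertices form a subtree $\Gamma^\R\ni\sigma_0$; the corresponding components are projective lines with the standard real structure. If $\nu_i$ is not the valuation of a real curve, its \emph{splitting point} $\rho_i$ is the real vertex nearest to $\delta_i$ (possibly $\delta_i$ itself). Let $\Phi$ be the set of the splitting points. For $\rho\in\Phi$, let $2b_\rho$ be the number of non-real edges and arrows at $\rho$. We assume that
\begin{enumerate}
\item[(a)] each component of $\Gamma\setminus\Gamma^\R$ contains one of the vertices $\delta_i$, $\ov\delta_i$;
\item[(b)] no two vertices of $\Phi$ are adjacent, and none of them carries a real arrow.
\end{enumerate}
The minimal real resolution satisfies (a). One achieves (b) by blowing up real double points of the total transform.

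The matrix $Q=-(E_\sigma\circ E_\tau)$ is positive definite and unimodular. Put $(m_{\sigma\tau})=Q^{-1}$ and $m_\sigma=(m_{\sigma\delta_1},\ldots,m_{\sigma\delta_r})$. As in~\cite{BLMS}, let $M_\sigma=m_\sigma$ for real $\sigma$ and $M_\sigma=m_\sigma+m_{\ov\sigma}$ otherwise. Put $T_\sigma=t^{M_\sigma}$. A vector $n\in\Z^\Gamma_{\ge0}$ is \emph{symmetric} if $n_\sigma=n_{\ov\sigma}$. For such $n$ put $T^n=\prod T_\sigma^{n_\sigma}$, with one factor for each orbit of the conjugation. Vectors indexed by a subset of $\Gamma$ are extended by zero.

A \emph{cell} is a connected component $K$ of $\Gamma^\R\setminus\Phi$. By (a), the set $\partial K$ of its neighbours lies in $\Phi$. Let $\Ar K$ be the set of the indices $i$ of the curves $C_i$ with $\delta_i\in K$; these curves are real. We identify the elements of $\partial K\sqcup\Ar K$ with the corresponding intersection points on $D_K$.

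For $I\subset\Ar K$, let $\Red(K,I)$ be the set of $n\in\Z^K_{\ge0}$ for which no non-zero $Y\in\Z^K_{\ge0}$ satisfies
\begin{equation}\label{eq:red}
(QY)_\sigma+\#\{i\in I:\delta_i=\sigma\}\le n_\sigma\quad\text{whenever }Y_\sigma>0 .
\end{equation}
Taking basis vectors for $Y$ shows that this set is finite. For a finite set $A$ of smooth points of $D_K$, put
\begin{equation}\label{eq:rank}
\rk_n A=\min_{B\subset K}\Bigl(\#(A\setminus D_B)+c(B)+\sum_{\sigma\in B}n_\sigma\Bigr),
\end{equation}
where $c(B)$ is the number of connected components of $B$. Finally, put
\begin{align}
w_{n,I}&=-\frac12\sum_{A\subset\partial K\sqcup I}(-1)^{\#A+\rk_n(\partial K\sqcup I)-\rk_nA}
\prod_{\rho\in\partial K\cap A}(1+T_\rho)\prod_{\rho\in\partial K\setminus A}(1-T_\rho),\label{eq:w}\\
R_K&=\sum_{I\subset\Ar K}\Bigl(\prod_{i\in\Ar K\setminus I}\frac{-2t_iT_{\delta_i}}{1-t_i}\Bigr)
\sum_{n\in\Red(K,I)}w_{n,I}\,T^n.\label{eq:R}
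\end{align}
We write $w_n$ for $w_{n,\emptyset}$. If $K$ carries no arrows, $R_K$ is a polynomial.

Let $H$ be the subtree spanned by all the vertices $\delta_i$, $\ov\delta_i$, and let $h_\sigma$ be the valency of $\sigma$ in $H$. The components of $\Gamma\setminus H$ are called \emph{tails}. By (a), a tail attached to a real vertex is real. A tail attached to a non-real vertex has no real vertices.

\section{The fibres of the extended semigroup}\label{sec:fibres}
In this section all the valuations are divisorial.

A cycle $Z\in\Z^\Gamma$ is \emph{antinef} if $QZ\ge0$. The multiplicities of a lifted function form an antinef cycle. Antinef cycles are non-negative, and the coordinatewise minimum of two of them is antinef. For $n\in\Z^\Gamma_{\ge0}$, put $Z(n)=Q^{-1}n$ and $L_n=\OO_X(-Z(n))$. The degree of $L_n$ on $E_\sigma$ is $n_\sigma$.

Let $V\subset\Gamma$ be non-empty. We call $n$ \emph{$V$-reduced} if no non-zero $Y\in\Z^\Gamma_{\ge0}$ vanishing on $V$ satisfies $QY\le n$. The inequality is automatic at the vertices where $Y$ vanishes. Thus we have a separate condition on $n|_K$ for each component $K$ of $\Gamma\setminus V$; if it holds, we say that $n$ is \emph{reduced on $K$}. Taking $Y=Z(n)-\min(Z(n),Z)$, one sees that for a $V$-reduced $n$ and an antinef $Z$
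\begin{equation}\label{eq:compare}
Z\ge Z(n)\text{ on }V\quad\Longrightarrow\quad Z\ge Z(n).
\end{equation}

\begin{lemma}\label{lem:fibre}
Let $V=\{\delta_i,\ov\delta_i:1\le i\le r\}$. The equation $t^v=T^n$ defines a bijection between the symmetric $V$-reduced vectors $n$ and the vectors $v$ with $F_v\ne\emptyset$. The fibre $F_v$ is linearly identified with the set $F(n)$ of the real sections of $L_n$ on $D_V$ which extend to $D$ and do not vanish identically on any component of $D_V$.
\end{lemma}

\begin{proof}
The restriction $H^0(X,L_n)\to H^0(D,L_n)$ is onto. Indeed, $D$ is a tree of projective lines and the degrees are non-negative, so a section on one component extends to $D$. Hence a general section on $D$ has simple zeros at smooth points of $D$, and these determine it up to a scalar. The equation of a union of curvettes through these zeros restricts to a non-zero multiple of this section. For symmetric $n$, the restriction is then onto on the real sections as well.

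Let $n$ be symmetric and $V$-reduced, and let $t^v=T^n$, that is, $v_i=Z(n)_{\delta_i}$. By~(\ref{eq:compare}), $v$ determines $n$, and $J(v)$ is the space of the real sections of $L_n$ on $X$. One has $\nu_i(f)>v_i$ exactly when the section $f$ vanishes on $E_{\delta_i}$. Thus $F_v=F(n)\neq\emptyset$.

Conversely, let $F_v\neq\emptyset$. Let $Z$ be the least antinef cycle with $Z_{\delta_i}=Z_{\ov\delta_i}=v_i$ for all $i$. Then $n=QZ$ is symmetric by uniqueness and $V$-reduced by minimality.
\end{proof}

Let $K\subset\Gamma$ be arbitrary and let $A$ be a finite set of smooth points of $D_K$. Consider the subsets $B\subset K$ such that each $E_\sigma$, $\sigma\in B$, contains at least $n_\sigma+2$ points which belong to $A$ or are double points of $D_B$. The union $\Lambda$ of these subsets has the same property. We call it the \emph{core}.

\begin{lemma}\label{lem:core}
A section of $L_n$ on $D_\Lambda$ extends to $D_K$ with arbitrarily prescribed values on $A\setminus D_\Lambda$. A section on $D_\Lambda$ vanishing on $A\cap D_\Lambda$ is zero. The evaluation map $H^0(D_K,L_n)\to\C^A$ has rank $\rk_nA$.
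\end{lemma}

\begin{proof}
Starting with $B=K$, remove one at a time a vertex violating the condition. The process stops at $\Lambda$. Extend a section to the removed components in the reverse order. At each step at most $n_\sigma+1$ values are prescribed on $E_\sigma$, so the extension exists.

Suppose that a non-zero section on $D_\Lambda$ vanishes on $A\cap D_\Lambda$. Among the components on which it is not identically zero, choose a component $E_\sigma$ meeting at most one of the others. The section has at least $n_\sigma+1$ zeros on it, which is impossible.

Since $\dim H^0(D_B,L_n)=c(B)+\sum_{\sigma\in B}n_\sigma$, each term in~(\ref{eq:rank}) bounds the rank from above. The first two statements give equality for $B=\Lambda$.
\end{proof}

The core for $K=\Gamma\setminus V$ and $A=D_K\cap D_V$ will be called the \emph{$V$-core} of $n$. It is the largest $\Lambda\subset\Gamma\setminus V$ in which each $\sigma$ has at least $n_\sigma+2$ neighbours in $V\cup\Lambda$. It lies in the subtree spanned by $V$. By Lemma~\ref{lem:core}, restriction identifies $H^0(D_{V\cup\Lambda},L_n)$ with the space of the sections on $D_V$ which extend to $D$.

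\begin{lemma}\label{lem:reduced}
Let $\Lambda$ be the $V$-core of $n$ and let $V\subset V'\subset V\cup\Lambda$. Then $n$ is $V$-reduced if and only if it is $V'$-reduced.
\end{lemma}

\begin{proof}
It suffices to show that a $(V\cup\Lambda)$-reduced $n$ is $V$-reduced. We use induction on $\#\Lambda$. If $\Lambda\ne\emptyset$, take $\sigma\in\Lambda$ with at most one neighbour in $\Lambda$. It has a neighbour $\delta\in V$. The $(V\cup\{\sigma\})$-core is $\Lambda\setminus\{\sigma\}$, so $n$ is $(V\cup\{\sigma\})$-reduced. Suppose that a non-zero $Y\ge0$ vanishes on $V$ and $QY\le n$. Then $Y_\sigma>0$.

The semigroup of values of a curvette at $E_\sigma$ is generated by some of the numbers $m_{\sigma\tau}$. If $e_p$ are the multiplicities of the curvette at the centres of the blow-ups, the conductor of this semigroup is $\sum e_p(e_p-1)<\sum e_p^2=m_{\sigma\sigma}$ (see~\cite{Wall}). Hence $m_{\sigma\sigma}+Y_\sigma=\sum_\tau k_\tau m_{\sigma\tau}$ for some $k\in\Z^\Gamma_{\ge0}$. Put $\Theta=Q^{-1}(k-1_\sigma)$, where $1_\sigma$ is the basis vector. Then
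$$
\Theta_\sigma=Y_\sigma,\qquad (Q\Theta)_\sigma\ge-1,\qquad (Q\Theta)_\tau\ge0\ \text{ for }\tau\ne\sigma .
$$
The principal submatrix of $Q$ on a component of $\Gamma\setminus\{\sigma\}$ has an inverse with positive entries. Therefore all the coefficients of $\Theta$ are positive.

Let $\Delta$ be the component of $\Gamma\setminus\{\sigma\}$ containing $\delta$. Put $U=0$ on $\Delta$ and $U=\Theta-Y$ elsewhere. Then $U_\sigma=0$, and $U>0$ on $V\setminus\Delta$. One has $n+QU\ge0$. This is clear away from $\sigma$, and
$$
(n+QU)_\sigma=(n-QY)_\sigma+(Q\Theta)_\sigma+\Theta_\delta\ge0 .
$$
Applying~(\ref{eq:compare}) to $V\cup\{\sigma\}$ and $Z(n)+U$, we get $U\ge0$.

Among the vertices of $\Lambda\setminus\Delta$ at which $U$ vanishes ($\sigma$ is one of them), let $\tau$ be the farthest from $\delta$. At least $n_\tau+1$ of its neighbours in $V\cup\Lambda$ are farther from $\delta$, and $U\ge1$ at each of them. Thus $(n+QU)_\tau<0$, a contradiction.
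\end{proof}

We shall repeatedly use the following fact. If the circle $\{|\lambda|=1\}$ acts semialgebraically on a set with all the isotropy groups contained in $\{\pm1\}$, then the Euler characteristic of the set is zero. (It is divisible by every odd number.)

\begin{lemma}\label{lem:tail}
For a tail $K$ attached to a vertex $\tau$ one has
$$
\sum_{n}\ \prod_{\sigma\in K}T_\sigma^{n_\sigma}=(1-T_\tau)\prod_{\sigma\in K}(1-T_\sigma)^{d_\sigma-2},
$$
where the sum is over the vectors $n\in\Z^K_{\ge0}$ reduced on $K$.
\end{lemma}

\begin{proof}
Consider the complex Poincar\'e series of the divisorial valuations given by all the vertices of $V=\Gamma\setminus K$. Let $X_\sigma$ be the corresponding monomials in~(\ref{eq:complex}). Lemma~\ref{lem:fibre} holds over $\C$ with the same proof, without the symmetry condition. Every section on $D_V$ extends to $D$. The sections vanishing at a given non-empty set of double points of $D_V$, and at no others, contribute zero: the circle acts on one side of such a point. The other sections are determined up to a scalar by their divisors, which are arbitrary divisors avoiding the double points. For the symmetric powers of a punctured line $E$ one has $\sum_k\chi(S^kE)X^k=(1-X)^{-\chi(E)}$. So the series equals
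$$
\Bigl(\sum_n\prod_{\sigma\in K}X_\sigma^{n_\sigma}\Bigr)(1-X_\tau)^{-1}\prod_{\sigma\in V}(1-X_\sigma)^{d_\sigma-2}.
$$
Comparison with~(\ref{eq:complex}) gives the identity with $X$ in place of $T$. Since $V$ contains all $\delta_i$ and $\ov\delta_i$, there is a monomial substitution sending each $X_\sigma$ to $t^{m_\sigma}$, and another one sending it to $t^{m_\sigma+m_{\ov\sigma}}$. Use the first for real $\tau$ and the second otherwise.
\end{proof}

\section{The real Poincar\'e series for a collection of valuations}\label{sec:formula}
Suppose first that all the valuations are divisorial. Let $V=\{\delta_i,\ov\delta_i\}$, and let $V'\supset V$ consist of $\Phi$ and of the non-real vertices of $H$. For a non-real $\sigma\in H$, let $z_\sigma$ be the point where $E_\sigma$ meets the next component in the direction of the root. For symmetric $n$, let $G(n)$ be the set of the real sections of $L_n$ on $D_{V'}$ which extend to $D$, do not vanish identically on any component, and do not vanish at any point $z_\sigma$.

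\begin{proposition}\label{prop:marking}
One has $P^\R(t)=\sum_n\chi(\PP G(n))\,T^n$, where the sum is over the symmetric $V'$-reduced vectors.
\end{proposition}

\begin{proof}
Fix a symmetric $n$ with the $V$-core $\Lambda$. Consider the restriction to $D_V$ of the real sections on $D_{V'}$ which extend to $D$. Let $e$ be the dimension of its kernel and let $G'$ be the preimage of $F(n)$. The set $G'\setminus G(n)$ consists of the sections in $G'$ which vanish at some $z_\sigma$. Stratify it by the set of such points. On a stratum where the sections vanish at $z_\sigma$, let the circle act by $\lambda$ on the components beyond $z_\sigma$ and by $\ov\lambda$ on the conjugate ones. A component of $D_V$ lies beyond $z_\sigma$, so the isotropy groups on the projectivization lie in $\{\pm1\}$. Thus
$$
\chi(\PP G(n))=\chi(\PP G')=(-1)^e\chi(\PP F(n)).
$$

If $V'\subset V\cup\Lambda$, then $e=0$ by Lemma~\ref{lem:core}. By Lemma~\ref{lem:reduced}, in this case $n$ is $V$-reduced if and only if it is $V'$-reduced.

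Otherwise some $z_\sigma$ is not a double point of $D_{V\cup\Lambda}$, because each component indexed by $V'\setminus V$ contains one of the points $z_\sigma$. Regard $F(n)$ as a set of sections on $D_{V\cup\Lambda}$. The same action is now defined on the whole of $F(n)$, and both Euler characteristics vanish. The statement follows from Lemma~\ref{lem:fibre}.
\end{proof}

\begin{theorem}\label{theo:formula}
For any collection of curve and divisorial valuations one has
\begin{equation}\label{eq:main}
P^\R(t)=\prod_{\{\sigma,\ov\sigma\},\ \sigma\ne\ov\sigma}(1-t^{M_\sigma})^{d_\sigma-2}\cdot
\prod_{\rho\in\Phi}(1-t^{2m_\rho})^{b_\rho-1}\cdot\prod_KR_K ,
\end{equation}
where $K$ runs over the cells and $R_K$ is given by~(\ref{eq:R}). In particular, $P^\R$ is a rational function.
\end{theorem}

\begin{proof}
\emph{Divisorial valuations.} We use Proposition~\ref{prop:marking}. The components of $\Gamma\setminus V'$ are the cells and the non-real tails. A section always extends to a tail. It extends to a cell $K$ if and only if its values on $\partial K$ lie in the image $W_n\subset\R^{\partial K}$ of the real sections on $D_K$.

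Fix the restrictions $s_\rho$, $\rho\in\Phi$, of a section from $G(n)$. The rest of the section is determined by its divisors on one component from each conjugate pair. On $E_\sigma$ this is an arbitrary effective divisor of degree $n_\sigma$ avoiding $h_\sigma$ points. Summation over $n_\sigma$ gives the factor $(1-T_\sigma)^{h_\sigma-2}$. Together with Lemma~\ref{lem:tail} for the non-real tails, this yields the first product in~(\ref{eq:main}).

It remains to count the tuples $(s_\rho)$ modulo $\R^*$. The real effective divisors of degree $k$ on $E_\rho$ form the space $\R\PP^k$, and $\sum_k\chi(\R\PP^k)T_\rho^k=(1-T_\rho^2)^{-1}$. Avoiding a pair of conjugate points multiplies this series by $1-T_\rho^2$. This yields the second product. Avoiding a real point multiplies the series by $1-T_\rho$, and passing through a real point multiplies it by $T_\rho$.

For fixed divisors the tuples are parametrized by $(\R^*)^\Phi/\R^*$. The incidence graph of $\Phi$ and the cells is a tree, so
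$$
(\R^*)^\Phi/\R^*\cong\prod_K(\R^*)^{\partial K}/\R^* .
$$
Let $A\subset\partial K$ be the set of the points through which the divisors pass. Let $W_n^A$ be the set of the vectors in $W_n$ whose zero coordinates are exactly those from $A$. The condition of extension to $K$ cuts out, in the factor corresponding to $K$, a set isomorphic to $(W_n^A\times(\R^*)^A)/\R^*$. Hence $K$ contributes the sum, over $n\in\Red(K,\emptyset)$, of the monomials $T^n$ multiplied by
\begin{equation}\label{eq:geometric}
-\frac12\sum_{A\subset\partial K}\chi(W_n^A)\prod_{\rho\in A}(-2T_\rho)\prod_{\rho\in\partial K\setminus A}(1-T_\rho).
\end{equation}
Substitute $-2T_\rho=(1-T_\rho)-(1+T_\rho)$ and expand. The product $\prod_{\rho\in A}(1+T_\rho)\prod_{\rho\notin A}(1-T_\rho)$ gets the coefficient $-\frac12(-1)^{\#A}\chi(\{x\in W_n:x|_A=0\})$. By Lemma~\ref{lem:core}, this subspace has dimension $\rk_n\partial K-\rk_nA$. So~(\ref{eq:geometric}) equals $w_n$, and~(\ref{eq:main}) follows.

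\emph{The general case.} Make $l$ further blow-ups along the strict transform of each of the curves $C_i$, $\ov C_i$. The arrow of $C_i$ is replaced by a chain $c_0=\delta_i,c_1,\ldots,c_l$. Replace $\nu_i$ by the divisorial valuation $\nu_i'$ of $c_l$. In local coordinates adapted to $E_{\delta_i}$ and to the curve, $\nu'_i$ is the monomial valuation with the weights $1$ and $l$. Hence $\min(\nu_i,l)\le\nu_i'\le\nu_i$. Therefore $P^\R$ is the coefficientwise limit, as $l\to\infty$, of the series of these divisorial collections.

The monomials $T_\sigma$ of the old vertices do not change, and $T_{c_l}\to0$. So the first two products in~(\ref{eq:main}) have the required limits. A cell $K$ acquires the vertices $c_1,\ldots,c_{l-1}$ and the neighbour $c_l$ for each $i\in\Ar K$, and $T_{c_j}=t_i^jT_{\delta_i}$. A reduced vector has the sum at most $1$ on $c_1,\ldots,c_{l-1}$. Indeed, otherwise one takes for $Y$ the characteristic function of a shortest segment on which the sum is at least $2$. Let $I$ be the set of the indices $i$ for which this sum is $0$.

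Let $Y\ge0$ with $Y_{c_l}=0$. On the chain, the inequality $QY\le n$ says that the slope of $Y$ drops at $c_j$ by at most $n_{c_j}$. A positive slope would be followed only by non-negative ones, which contradicts $Y_{c_l}=0$. So $Y$ does not increase along the chain; in particular, it vanishes on the chain if $Y_{c_0}=0$. If $Y_{c_0}>0$ and $l$ is large, the least possible value of $Y_{c_0}-Y_{c_1}$ is $1$ for $i\in I$ and $0$ for $i\notin I$. This difference is what the chain adds to $(QY)_{\delta_i}$. Thus a fixed $n$ with sums at most $1$ on the chains is reduced for all large $l$ if $n|_K\in\Red(K,I)$, and is not reduced for large $l$ otherwise.

For $i\in I$ the sections are constant along the chain, so its end point behaves as the point $i$ of $D_K$. For $i\notin I$ the value at the end point is independent of all the other values. In the limit this multiplies~(\ref{eq:w}) by $-2$. Summing over the position $j\ge1$ of the non-zero entry, we get the factor $-2t_iT_{\delta_i}/(1-t_i)$. This gives~(\ref{eq:R}).
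\end{proof}

\begin{remark}
Let $C_1=\{y=\sqrt{-1}\,x\}$ and $C_2=\{y=\sqrt{-1}\,x^p\}$, $p\ge3$. The graph $\Gamma$ is a chain $1,\ldots,p$ with $\Phi=\{1,p\}$ and $T_j=t_1t_2^j$. The reduced vectors on the only cell are $0$ and the basis vectors. Hence
$$
P^\R=1-T_1-T_p-T_1T_p-2(T_2+\dots+T_{p-1}).
$$
\end{remark}

\section{Collections with a cyclotomic series}\label{sec:cyclotomic}

\begin{proposition}\label{prop:mod2}
With one factor for each orbit of the conjugation on $\Gamma$, one has
$$
P^\R(t)\equiv\prod(1-T_\sigma)^{d_\sigma-2}\pmod 2 .
$$
\end{proposition}

\begin{proof}
Passing to the limit as above, we may assume that the valuations are divisorial. It suffices to show that
\begin{equation}\label{eq:Rmod2}
R_K\equiv\prod_{\rho\in\partial K}(1-T_\rho)\prod_{\sigma\in K}(1-T_\sigma)^{d_\sigma-2}\pmod 2.
\end{equation}
If $\#\partial K=1$, then $K$ is a tail and $w_n=1$. In this case~(\ref{eq:Rmod2}) is an equality by Lemma~\ref{lem:tail}.

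Let $\#\partial K\ge2$. The number $\chi(W^A_n)$ is even for $A\ne\partial K$. So~(\ref{eq:geometric}) gives $w_n\equiv\chi(\PP W_n^\emptyset)\prod_{\rho\in\partial K}(1-T_\rho)$. Let $\Lambda\subset K\cap H$ be the core for the set of points $\partial K$. If $\Lambda\ne K\cap H$, then by Lemma~\ref{lem:core} the space $W_n$ splits along a non-trivial partition of $\partial K$. Changing the sign of one summand is a free involution of $\PP W_n^\emptyset$, so $w_n\equiv0$.

The equality $\Lambda=K\cap H$ means that $n_\sigma\le h_\sigma-2$ on $K\cap H$. By Lemma~\ref{lem:reduced}, such $n$ is reduced on $K$ if and only if it is reduced on the tails in $K$. The space $W_n$ is now the space of all the real sections on $D_\Lambda$. A change of sign shows again that the sections vanishing at double points contribute an even number. The other sections are given by real divisors on the lines $E_\sigma$ avoiding $h_\sigma$ real points. Their generating series is $(1-T_\sigma)^{h_\sigma}/(1-T_\sigma^2)\equiv(1-T_\sigma)^{h_\sigma-2}$. Lemma~\ref{lem:tail} completes the proof.
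\end{proof}

\begin{lemma}\label{lem:realcurve}
Let $r\ge2$ and $j\ne i$. The ratio $v_i/v_j$ is unbounded on the non-constant monomials $t^v$ of $P^\R$ if and only if $\nu_i$ is the valuation of a real curve.
\end{lemma}

\begin{proof}
All the entries of the vectors $M_\sigma$ are positive, so the ``only if'' part follows from Theorem~\ref{theo:formula}. Let $C_i=\{f_i=0\}$ with $f_i\in\EE$ reduced. Put $v_k=\nu_k(f_i)$ for $k\ne i$ and take $e$ greater than these numbers. Let $\mathfrak m\subset\EE$ be the maximal ideal. The image of $\mathfrak m^e$ in the normalization $\R\{\theta\}$ of $\EE/(f_i)$ contains all the series of sufficiently high order. Hence, for large $v_i$, the ideal $J(v)$ consists of the germs $gf_i+h$ with $h\in\mathfrak m^e$, $\nu_i(h)\ge v_i$. The class of such a germ is given by $g(0)$ and by the coefficient of $\theta^{v_i}$ in $h$. Thus $F_v=(\R^*)^2$ and $\chi(\PP F_v)=-2$.
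\end{proof}

For one real curve, the space $J(v)/J(v+1)$ is a real form of the complex one, and $P^\R$ is the series~(\ref{eq:complex}). We exclude this case.

\begin{theorem}\label{theo:cyclotomic}
Suppose that the collection is not a single real curve valuation. The series $P^\R$ is cyclotomic if and only if there are no real curves in the collection and all the valuations have the same splitting point $\rho$. In this case
\begin{equation}\label{eq:cyclotomic}
P^\R(t)=(1-t^{m_\rho})^{d_\rho-2b_\rho}\,(1-t^{2m_\rho})^{b_\rho-1}\prod_{\sigma\ne\rho}(1-t^{M_\sigma})^{d_\sigma-2},
\end{equation}
with one factor for each orbit of the conjugation other than $\{\rho\}$.
\end{theorem}

\begin{proof}
Under the stated condition there are $d_\rho-2b_\rho$ cells, and each of them is a tail. So~(\ref{eq:cyclotomic}) follows from Theorem~\ref{theo:formula} and Lemma~\ref{lem:tail}.

Conversely, let $P^\R$ be cyclotomic. The substitution $t_j=0$ turns $P^\R$ into $1$. Hence all its binomials $1-t^m$ have $m\in\Z^r_{>0}$, and Lemma~\ref{lem:realcurve} excludes real curves. All the $R_K$ are now polynomials, and they do not change if the curves are replaced by divisorial valuations as above. Suppose that $\#\Phi\ge2$. Then some cell $K$ has $k=\#\partial K\ge2$. The polynomial $R_K$ divides a product of binomials. Its irreducible factors are therefore cyclotomic polynomials in monomials, and
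\begin{equation}\label{eq:symmetry}
R_K(t)=\pm t^cR_K(t^{-1})\quad\text{for some }c\in\Z^r.
\end{equation}

The monomials $T^n\prod_{\rho\in A}T_\rho$ with $n\in\Red(K,\emptyset)$ and $A\subset\partial K$ are pairwise distinct. Indeed, put $n'=n+\sum_{\rho\in A}1_\rho$. This vector is supported on $\Gamma^\R$, so $Z(n')_{\delta_i}$ is a fixed positive multiple of $Z(n')_{\rho_i}$. Thus the monomial determines $Z(n')$ on $\partial K$. Since $n'$ is $\partial K$-reduced, it determines $n'$ by~(\ref{eq:compare}).

Put $n^*_\sigma=h_\sigma-2$ on $K\cap H$. On each tail in $K$ the vectors $M_\sigma$ are proportional; there let $n^*$ be the reduced vector with the highest monomial. By Lemma~\ref{lem:reduced}, $n^*$ is reduced on $K$. By~(\ref{eq:Rmod2}) and Lemma~\ref{lem:tail}, the highest monomial of $R_K$ modulo $2$ is $T^{n^*}\prod_{\rho\in\partial K}T_\rho$. Since $R_K(0)=1$, this monomial is $t^c$.

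For $n^*$, the core of a proper subset of $\partial K$ is empty and the core of $\partial K$ is $K\cap H$. Hence $\rk_{n^*}A=\min(\#A,k-1)$. Also $\rk_0A=\min(\#A,1)$. Equation~(\ref{eq:w}) gives
\begin{align*}
w_0&=\prod_{\rho\in\partial K}(1-T_\rho)+(-2)^{k-1}\prod_{\rho\in\partial K} T_\rho,\\
w_{n^*}&=(-1)^{k-1}\Bigl(\prod_{\rho\in\partial K}(1+T_\rho)-2^{k-1}\Bigr).
\end{align*}
So the monomials $1$ and $T_\rho$ have the coefficients $1$ and $-1$ in $R_K$, whereas $t^c$ and $t^c/T_\rho$ have equal coefficients. This contradicts~(\ref{eq:symmetry}).
\end{proof}

For $r=1$, Equation~(\ref{eq:cyclotomic}) gives~(\ref{eq:one}) and the formulae for the real Poincar\'e series in~\cite{Div}.

\section{The real topology of a curve}\label{sec:topology}
Let all the $\nu_i$ be curve valuations. The \emph{real topology} of the collection is the equisingularity type of the curve $\bigcup_i(C_i\cup\ov C_i)$ together with the numbered partition of its branches into the sets $\{C_i,\ov C_i\}$. We take the minimal real resolution, with the additional blow-ups required by (b), and orient $\Gamma$ away from $\sigma_0$.

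We use the following standard facts; see~\cite{Wall} and~\cite[Chapters~3 and~6]{FJ}. Put $\mu_\sigma=m_{\sigma\sigma_0}$ and $\alpha_\sigma=m_{\sigma\sigma}/\mu_\sigma^2$. The vector $\mu=(\mu_1,\ldots,\mu_r)=m_{\sigma_0}$ consists of the multiplicities of the curves.
\begin{enumerate}
\item[1)] The function $\alpha$ is strictly increasing, and $m_{\sigma\tau}=\mu_\sigma\mu_\tau\alpha_{\sigma\wedge\tau}$. Here $\sigma\wedge\tau$ is the last common vertex of the paths from $\sigma_0$ to $\sigma$ and to $\tau$.
\item[2)] Let $\Gamma^+$ be the union of the paths from $\sigma_0$ to the arrows. Its complement consists of chains (\emph{dead arms}), at most one at each vertex and none at $\sigma_0$. If the dead arm at $\tau$ ends at $\sigma$, then $N_\tau=\mu_\tau/\mu_\sigma$ is an integer $\ge2$. If there is no dead arm at $\tau$, put $N_\tau=1$.
\item[3)] The \emph{index} of an edge is the greatest common divisor of the numbers $\mu_\sigma$ at its ends. It divides $\mu_\sigma$ for every $\sigma$ beyond the edge. The arrows of $C_i$ and $\ov C_i$ are counted as edges of index $\mu_i$. The outgoing edges of $\Gamma^+$ at $\tau$ have index $\mu_\tau$, with at most one exception, and with none if $N_\tau>1$. The least of their indices is $N_\tau$ times the index of the incoming edge.
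\item[4)] The tree $\Gamma^+$ without its vertices with $d_\tau=2$ (other than the root), equipped with $\alpha$ and with the indices, determines the equisingularity type. This is the Eggers--Wall tree.
\end{enumerate}
Put $\beta_\sigma=\alpha_\sigma+\alpha_{\sigma\wedge\ov\sigma}$. This is a strictly increasing function on the quotient of $\Gamma$ by the conjugation. By 1), with $\wedge$ taken in the quotient,
\begin{equation}\label{eq:beta}
(m_\sigma+m_{\ov\sigma})_i=\mu_\sigma\,\mu_i\,\beta_{\sigma\wedge\delta_i}.
\end{equation}

\begin{theorem}\label{theo:topology}
Two collections of plane curve valuations have the same real Poincar\'e series if and only if they have the same real topology.
\end{theorem}

\begin{proof}
The ``if'' part follows from Theorem~\ref{theo:formula}. For $r=1$, the series is a polynomial exactly when the curve is not real, and the converse is known (\cite{BLMS}; it is classical for a real curve). Let $r\ge2$. By Lemma~\ref{lem:realcurve}, the series shows which curves are real.

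In the quotient tree, let $\Xi$ be the subtree spanned by the arrows and let $\omega$ be its first vertex. For $\tau\in\Xi$, let $k_\tau$ be the number of the outgoing edges of $\Gamma^+$ at a preimage of $\tau$, and let $u_\tau$ be the number of their images in the quotient. The \emph{rupture points} are the vertices $\tau\in\Xi$ with $k_\tau N_\tau>1$; the vertex $\omega$ is one of them. For $\tau\in\Xi\setminus\{\omega\}$ put
\begin{equation}\label{eq:ptau}
p_\tau=\frac{(1-s^{N_\tau})^{k_\tau}}{1-s},\qquad s=t^{M_\tau/N_\tau}.
\end{equation}
This polynomial is non-constant, also modulo $2$, exactly for the rupture points.

Let $\tau_1<\dots<\tau_g$ be the vertices of the path $[\sigma_0,\omega]$ which carry dead arms. Let $\sigma_1,\ldots,\sigma_g$ be the ends of these arms, let $N_j=N_{\tau_j}$, and put
$$
\Sigma=\frac{\prod_{j=1}^g(1-T_{\tau_j})}{\prod_{j=0}^g(1-T_{\sigma_j})}.
$$
One has $\mu_{\tau_j}=N_1\cdots N_j$. By~(\ref{eq:beta}), the following vectors are proportional and satisfy
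\begin{equation}\label{eq:order}
\mu=M_{\sigma_0}<M_{\sigma_1}<M_{\tau_1}<\dots<M_{\sigma_g}<M_{\tau_g}\le m_\omega+m_{\ov\omega}.
\end{equation}

By Theorem~\ref{theo:cyclotomic}, the series distinguishes two cases.

\emph{Case I:} there are no real curves and there is one splitting point $\rho$. Then $\rho\le\omega$, and by~(\ref{eq:cyclotomic})
$$
P^\R=\prod_{\tau\in\Xi}p_\tau,\qquad p_\omega:=\Sigma\cdot(1-T_\rho)\,(1-t^{m_\omega+m_{\ov\omega}})^{u_\omega-1}.
$$

\emph{Case II:} all the other collections. Then $\omega$ is real and has a real outgoing edge in $\Gamma^+$. By Proposition~\ref{prop:mod2},
$$
P^\R\equiv\prod_{\tau\in\Xi}p_\tau\pmod2,\qquad p_\omega:=\Sigma\cdot(1-T_\omega)^{k_\omega-1}.
$$

For distinct $\tau,\tau'\in\Xi$, Equation~(\ref{eq:beta}) shows that the ratio $(M_\tau)_i/(M_{\tau'})_i$ depends only on the projection of the $i$th arrow to the path $[\tau',\tau]$, and strictly increases along this path. Hence:
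\begin{enumerate}
\item[$(*)$] this ratio is not constant in $i$, and it is maximal exactly when the path from $\tau'$ to the $i$th arrow passes through $\tau$.
\end{enumerate}
The exponents of $p_\tau$ lie on the ray $\R_{\ge0}M_\tau$, and these rays are distinct. A series has at most one factorization into series with constant term $1$ supported on distinct rays: consider the lowest terms in the quotient of two factorizations. So we know the rays of the rupture points and the factors on them, exactly in Case I and modulo $2$ in Case II. The only possible exception is the ray of $\omega$ in Case II, whose factor may be trivial.

\emph{Step 1: the tree $\Xi$.} We first find the ray of $\omega$, that is, the ray of $\mu$.

In Case II some curve has a real tangent. One has $J(\mu)=\mathfrak m$ and $J(\mu+\one)\supset\mathfrak m^2$. So $\PP F_\mu$ is a point if all the tangents coincide, and is $\R\PP^1$ without the real tangents otherwise. Thus $\mu$ is the least non-zero exponent of $P^\R$.

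In Case I the factor $p_\tau$, as a function of one variable, vanishes at $1$ to the order $u_\tau-1$. So we know the rays of the vertices with $u_\tau\ge2$, which include $\omega$, and the numbers $u_\tau$. Fix such a vertex $\tau$. By $(*)$ we know the set of the arrows in each direction at $\tau$ which contains another such vertex. Each remaining direction in $\Xi$ contains one arrow. Hence we know the number of the directions at $\tau$. It equals $u_\tau$ for $\tau=\omega$ and $u_\tau+1$ otherwise. This identifies $\omega$.

In both cases, $(*)$ with $\tau'=\omega$ now gives the set of the arrows beyond each rupture point $\tau$. The quotient of the largest and the smallest ratio is $\beta_\tau/\beta_\omega$. Thus we know the tree $\Xi$ with its rupture points, and $\beta$ on them up to a common factor.

\emph{Step 2: the rupture points $\tau\ne\omega$.} If $k$ is given and $kN>1$, the polynomial $(1-s^N)^k/(1-s)$ modulo $2$ determines $N$ and the monomial $s$. Indeed, the ratio of its highest exponent to its lowest non-zero one is $kN-1\ge k$ for $N\ge2$, and is at most $k-1$ for $N=1$. In Case I each $\tau\ne\omega$ is non-real, so $k_\tau=u_\tau$ and we get $N_\tau$.

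In Case II we need two kinds of coefficients of $P^\R$. They are computed by Lemma~\ref{lem:fibre}, applied to the divisorial approximations from Section~\ref{sec:formula}.
\begin{enumerate}
\item[(i)] If a symmetric $n$ vanishes on $H$ and is reduced on the tails, it is $V$-reduced by Lemma~\ref{lem:reduced}. Here $F(n)=\R^*$, and $T^n$ has the coefficient $1$.
\item[(ii)] If $\tau\in H\setminus V$ is real and $1_\tau$ is $V$-reduced, then $\PP F(1_\tau)$ is $\R\PP^1$ without $a$ points, where $a$ is the number of the real edges of $H$ at $\tau$. So $T_\tau$ has the coefficient $-a$. By Lemma~\ref{lem:reduced}, this applies whenever $h_\tau\ge3$.
\end{enumerate}
We move from the arrows towards $\omega$. An outgoing edge at $\tau$ is real if and only if it leads to a real arrow or to a real rupture point, and this is already known. If there is such an edge, then $\tau$ is real, $k_\tau$ is known, and we get $N_\tau$.

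If there is none, then either $\tau$ is non-real and $k_\tau=u_\tau$, or $\tau$ is real and $k_\tau=2u_\tau$. One has $p_\tau\equiv(1-s^{N})^{u_\tau}/(1-s)$, with $N=N_\tau$ or $N=2N_\tau$ respectively. So $s$ and $N$ are known. If $N$ is odd, $\tau$ is non-real. If $N$ is even, consider the coefficient of $s^{N/2}$ in $P^\R$. For non-real $\tau$ it equals $1$ by (i), because the sum in Lemma~\ref{lem:tail} for the dead arm is $1+s+\dots+s^{N-1}$. For real $\tau$ it equals $-1$ by (ii). Thus we know whether $\tau$ is real, and we know $N_\tau$. At the end we also know $k_\omega$.

By 3), the numbers $N_\tau$ express the indices of all the edges of $\Xi$ through $\mu$. The least outgoing index at $\omega$ is $N_1\cdots N_g$ and the largest is $\mu_\omega$. As $\mu$ is known up to a factor, the vectors $\mu/(N_1\cdots N_g)$ and $\mu/\mu_\omega$ are known.

\emph{Step 3: the factor $p_\omega$.} In Case I, by~(\ref{eq:beta}) and~(\ref{eq:order}), the largest exponent of a binomial in $p_\omega$ is $m_\omega+m_{\ov\omega}$. So this vector and the function $\Sigma\cdot(1-T_\rho)$ are known. The value of this function at $1$, multiplied by $\mu/(N_1\cdots N_g)$, equals $m_\rho$. Thus $m_\rho$ and $\Sigma$ are known.

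In Case II we claim that $M_\omega$ is the first point of its ray at which $P^\R$ has a negative coefficient. In a divisorial approximation, let $n$ be symmetric and $V$-reduced with $T^n=t^v$, where $v=\lambda M_\omega$ and $\lambda\le1$. For every $\delta\in V$, fact 1) gives
$$
\lambda\mu_\omega\alpha_\omega=\sum_\sigma n_\sigma\mu_\sigma\alpha_{\sigma\wedge\delta}\ \ge\ \sum_\sigma n_\sigma\mu_\sigma\alpha_{\sigma\wedge\omega},
$$
where the sums and $\wedge$ are taken in $\Gamma$. Equality holds exactly when $n$ vanishes in the direction at $\omega$ which contains $\delta$. So $n$ vanishes either in all of these $k_\omega\ge2$ directions or in none. In the latter case, 3) provides a direction containing a vertex $\sigma$ with $n_\sigma>0$ and $\mu_\sigma\ge\mu_\omega$. Taking $\delta$ in this direction, we get $\lambda>1$, which is false. Hence $n$ is supported on $\omega$ and on the tails at $\omega$.

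If $\lambda<1$, then $n_\omega=0$ and the coefficient is $1$ by (i). If $\lambda=1$, the cycle $Y=Z(1_\omega)-Z(n)$ is non-negative by~(\ref{eq:compare}), vanishes at $\omega$, and satisfies $QY\le1_\omega$. Since $Q$ is positive definite, $Y=0$. So $n=1_\omega$, and the coefficient is negative by (ii). This proves the claim.

Knowing $M_\omega$ and $k_\omega$, we get $\Sigma$ modulo $2$. In Case II the numbers $m_{\sigma_0\delta_1},\ldots,m_{\sigma_g\delta_1}$ are the first minimal generators of the complex semigroup of $C_1$. So the sums $\sum_jl_jM_{\sigma_j}$ with $l_0\ge0$ and $0\le l_j<N_j$ for $j\ge1$ are distinct. The coefficients of $\Sigma$ are therefore $0$ and $1$, and $\Sigma$ is known.

\emph{Step 4: conclusion.} By~(\ref{eq:order}) there are no cancellations in $\Sigma$. So it gives $\mu$, all the $M_{\tau_j}$ and all the $N_j$. Hence all the indices and $\mu_\omega$ are known. In Case II all the $\tau_j$ are real. In Case I, if $\tau_1,\ldots,\tau_q$ are the real ones, then $\mu_\rho=N_1\cdots N_q$ by 3), since conjugate edges have equal indices. By~(\ref{eq:beta}), these vertices are then recognized by the inequality $M_{\tau_j}\le m_\rho$.

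Now~(\ref{eq:beta}) gives $\beta$ at the vertices $\tau_j$, at $\omega$ and, in Case I, at $\rho$. Step 1 gives it at all the rupture points. One has $\alpha=\beta/2$ at the real vertices and $\alpha=\beta-\alpha_{\rho}$ on a non-real branch attached to a splitting point $\rho$. Doubling the non-real branches, we recover the Eggers--Wall tree together with the conjugation and the numbering of the arrows.
\end{proof}

\begin{remark}\label{rem:classical}
The classical Poincar\'e series of~\cite{BLMS} does not have this property for $r=2$. Its coefficient at $t^v$ is $\dim_\R J(v)/(J(v+(1,0))+J(v+(0,1)))$. A direct computation gives the series $1+t_1t_2$ both for the pair $\{y=0\}$, $\{y=\sqrt{-1}\,x\}$ and for the pair $\{y=0\}$, $\{y=x^2\}$.
\end{remark}

\begin{remark}\label{rem:divisorial}
Theorem~\ref{theo:topology} does not extend to divisorial valuations. Let $z=x+\sqrt{-1}\,y$, $z'=x-\sqrt{-1}\,y$, and let $\nu$ be the monomial valuation with coprime weights $a<b$ in these coordinates. A pair of conjugate monomials contributes $2$ to the dimension of one of the spaces $J(v)/J(v+1)$, and a monomial $(zz')^k$ contributes $1$. Hence $P^\R=1/(1-t^{a+b})$. The weights $(1,4)$ and $(2,3)$ give the same series and different resolution graphs. This is an exception to the closing remark of the arXiv version of~\cite{Div}, as far as the real Poincar\'e series is concerned.
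\end{remark}

\end{document}
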